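\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf Finiteness and decidability for\\free higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two composites in a free higher category are equivalent when a homotopy connects them. Normalisation handles the unit laws, but it does not decide whether such a homotopy exists. For simply connected higher groupoids there is a classical answer: the homotopy groups of a finite complex are finitely generated, by Serre, and computable, by Brown.

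We extend both theorems to free $(\infty,n)$-categories, with non-invertible generators in arbitrarily many dimensions. We determine exactly which sets of generator dimensions force every group of homotopies to be virtually polycyclic. They are the sets avoiding three explicit patterns; for instance, gaps of four suffice, while gaps of three do not. For all these signatures, a single algorithm decides equivalence of cells in every dimension and computes their homotopy groups. The proof decomposes cells into zigzags of contexts, and bounds the interaction between the holes of a context.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Motivation.}
A proof assistant for higher categories, such as \emph{homotopy.io}~\cite{hio}, works in the category freely generated by a finite signature. In the theory of associative $n$-categories~\cite{Dorn,RV}, associativity is built into the syntax, and redundant units are removed by the normalisation algorithm of Heidemann, Reutter and Vicary~\cite{HRV}. The rest of the weak structure consists of \emph{homotopies}, such as the braiding and the syllepsis, which the user must supply. One would like to decide whether two composites are related by a homotopy, and to classify the homotopies between them. This is the word problem for free weak higher categories.

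If all generators are invertible, the free category is a finite CW complex. The problem is then undecidable in general, and the standard remedy is a condition on dimensions. When there are no generators of dimension 1, the homotopy groups are finitely generated~\cite{Serre} and computable~\cite{Brown}. We find the corresponding condition for non-invertible generators.

\paragraph{Signatures.}
A \emph{signature} begins with a finite simply connected complex $K$, whose cells are the invertible generators. The case where $K$ is a point is already of interest. Finitely many \emph{directed generators} are then adjoined, in order of dimension. The source and target of each are arbitrary parallel cells of the category generated so far, and may involve any homotopies. The result is a free $(\infty,n)$-category $C$.

The $j$-cells of $C$ with a given boundary form a space, which we call a \emph{cell space}. Its components are the cells up to equivalence. Its fundamental groups classify homotopies from a cell to itself, and its higher homotopy groups classify the higher homotopies.

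\paragraph{Our Contribution.}
The condition on dimensions is as follows.

\begin{definition}\label{def:sparse}
A finite set $D$ of positive integers is \emph{sparse} if $D\cup\{0\}$ has no subset of any of these forms:
\begin{enumerate}
\item $\{d,\,d+2\}$;
\item $\{d,\,d+3,\,e\}$ with $e>d+3$;
\item $\{d,\,d+4,\,d+5,\,e\}$ with $e>d+5$.
\end{enumerate}
A signature is \emph{sparse} if the dimensions of its directed generators form a sparse set.
\end{definition}

\noindent
For example, $\{4,8,\dots,4m\}$ and $\{5,6,11,12,17,18\}$ are sparse. So is $\{k,k+1\}$ for $k\geq4$, which is the case of string diagrams in $k$-tuply monoidal categories.

\begin{theorem}\label{thm:finite}
For a finite set $D$ of positive integers, the following are equivalent.
\begin{enumerate}
\item $D$ is sparse.
\item For every signature whose directed generators have dimensions in $D$, every cell space has virtually polycyclic fundamental groups and finitely generated higher homotopy groups.
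\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:decide}
There is an algorithm which, given a sparse signature and two parallel cells of any dimension, decides whether they are equivalent. Given one cell and $i\geq1$, it also computes a finite presentation of $\pi_i$ of the cell space at that cell, with representatives for the generators.
\end{theorem}

\noindent
In particular, the free weak $n$-category on a sparse signature, meaning the homotopy $n$-category of $C$, has decidable word problem for every $n$. For $D=\emptyset$ these are the theorems of Serre and Brown, and we use the first as an input.

\paragraph{Method.}
To apply a generator to a cell, one must match its boundary inside that cell. Matchings form a space, and the difficulty is that several matchings interact. We measure this by the map from simultaneous matchings to tuples of individual matchings. Each dimension without generators raises the connectivity of this map by one. After a gap of four it is so highly connected that the \emph{next} layer of generators again has only finite interaction. The size of the gap required therefore does not grow with the number of layers.

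\paragraph{Scope.}
The converse in Theorem~\ref{thm:finite} concerns the size of the groups. We do not settle decidability for signatures that are not sparse. The algorithm uses unbounded searches, and we give no complexity bound. We work with iterated Segal spaces, so applying the results to the zigzag syntax of \emph{homotopy.io} requires a comparison of models, which is not proved here.

\subsection{Related work}

Makkai~\cite{Makkai} solved the word problem for free \emph{strict} higher categories. Delpeuch and Vicary gave an efficient solution for planar string diagrams~\cite{DV1}, and showed that the braided case is at least as hard as recognising the unknot~\cite{DV2}. For spaces, Brown's theorem has been refined in~\cite{CKMVW,FV}; the latter also uses polycyclic groups to decide homotopy.

Heidemann~\cite{Heidemann} constructs $(\infty,n)$-categories of labelled manifold diagrams. The preprint~\cite{Moduli} states a Joyal--Street theorem in every dimension; we have seen only part of its introduction, and do not use it. In the geometric picture, a gap between generator dimensions is a codimension between strata. Our results thus parallel the decidability results of Nabutovsky and Weinberger for embeddings of high codimension~\cite{NW}, and our estimates are in the spirit of disjunction theory~\cite{GK}.

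Our starting point is the formula of Barkan and Steinebrunner~\cite{BS}, which builds on the necklaces of Dugger and Spivak~\cite{DS}. Proposition~\ref{prop:zigzag} adapts the cube chains of Ziemia\'nski~\cite{Ziemianski} to spaces of contexts. Iterating permutohedra to gain connectivity goes back to Milgram~\cite{Milgram}.

\subsection{Notation}

All limits, colimits and fibres are taken in the homotopical sense. A map is \emph{$n$-connected} if its fibres are $(n-1)$-connected; every map is $(-1)$-connected. It is \emph{$n$-connected onto its image} if each fibre is empty or $(n-1)$-connected. We use two standard facts. If $f$ and $gf$ are $n$-connected, so is $g$ (\emph{cancellation}). If both horizontal maps of a square are $n$-connected, the induced maps of vertical fibres are $(n-1)$-connected.

A space has \emph{finite type} if it is equivalent to a complex with finitely many cells in each dimension. It is \emph{polycyclic} if, at every base point, $\pi_1$ is virtually polycyclic and every higher homotopy group is finitely generated. A polycyclic space may have infinitely many components.

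\section{Zigzags of contexts}\label{sec:zigzag}

We first describe the cells created by adjoining generators. This section needs no assumption on dimensions.

\paragraph{Free Categories.}
Let $\Cat_j$ be the $\infty$-category of $j$-fold Segal spaces, with the usual constancy conditions. Thus $\Cat_0$ consists of spaces. We include $\Cat_j$ in $\Cat_{j+1}$ as the objects constant in the last coordinate. This inclusion preserves colimits.

Let $\mathbb D_j$ be the walking $j$-cell. A \emph{$j$-type} of $B$ is a map $\varphi:\partial\mathbb D_j\to B$, and the \emph{cell space} $B(\varphi)$ is the space of its extensions to $\mathbb D_j$. A $(j+1)$-type is a pair $x,x'\in B(\varphi)$. If $B\in\Cat_j$, then $B(x,x')$ is the space of paths from $x$ to $x'$.

\begin{definition}
A family $S$ of \emph{$j$-holes} in $B\in\Cat_j$ is a finite set with a $j$-type assigned to each element. We write $B[S]$ for the pushout adjoining a $j$-cell for each hole. An object of $\Cat_j$ is \emph{free} if it has the form $K[G_1]\cdots[G_j]$, where $K$ is a space and $G_i$ is a possibly empty family of $i$-holes.
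\end{definition}

For a $(j+1)$-hole $g$, write $s_g,t_g$ for its source and target, and $\bar g$ for the $j$-hole given by their common type. Put $\bar S=\{\bar g\}_{g\in S}$.

A \emph{necklace} is a simplicial set $\Delta^{p_1}\vee\dots\vee\Delta^{p_r}$, formed by joining simplices, its \emph{beads}, end to end. Necklaces and maps preserving the two endpoints form a category $\mathrm{Nec}$. We use Theorems A and B of~\cite{BS}, which say the following.
\begin{itemize}
\item The Segal space generated by a simplicial space $Z$ has the same space of objects as $Z$, and its space of arrows is $\colim_{N\in\mathrm{Nec}^{\mathrm{op}}}\Map(N,Z)$.
\item For a $j$-fold simplicial space satisfying the constancy conditions, the reflection into $\Cat_j$ is obtained by applying this construction in coordinates $1,\dots,j$, in that order.
\end{itemize}

\begin{lemma}\label{lem:layers}
Let $B\in\Cat_j$ be free, and let $S$ be a family of $(j+1)$-holes. Then $B\to B[S]$ is an equivalence on cells of dimension at most $j$. For a $j$-type $\varphi$, the space of $(j+1)$-cells of $B[S]$ with source and target in $B(\varphi)$ is
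\[
\colim_{N\in\mathrm{Nec}^{\mathrm{op}}}\Map(N,Z),
\qquad\text{where } Z_p=B[\bar S\times\{1,\dots,p\}](\varphi).
\]
\end{lemma}

\begin{proof}
At level $p$ of the last coordinate, $\mathbb D_{j+1}$ consists of parallel $j$-cells indexed by the maps $[p]\to[1]$. The two constant maps give its boundary. Form the defining pushout of $B[S]$ levelwise, and impose the Segal condition in the first $j$ coordinates. At level $p$ this gives $Y_p=B[\bar S\times\{1,\dots,p\}]$. Imposing it in the last coordinate gives $B[S]$ and leaves $Y_0=B$ unchanged, proving the first claim.

By the first claim in one dimension lower, the space of $j$-types of $Y_p$ is independent of $p$. The necklace formula commutes with taking fibres over this constant space, which gives the second claim.
\end{proof}

In particular, if $B=B'[G]\in\Cat_j$ is free and $S$ consists of $j$-holes, then $B[S]=B'[G\sqcup S]$ is again free.

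\paragraph{Occurrences.}
Let $\Sym(S)$ be the groupoid of finite sets over $S$, with disjoint union as its monoidal structure. For a family $S$ of $j$-holes, there is a functor from $B[S]$ to the $j$-fold delooping of $\Sym(S)$, which is constant on $B$ and sends $g$ to $\{g\}$. It assigns to every $j$-cell its set of \emph{occurrences} of elements of $S$.

\begin{lemma}\label{lem:occurrences}
Let $B\in\Cat_j$ be free, and let $S\to S'$ be a type-preserving map between families of $j$-holes. For every $j$-type $\varphi$, the following square is a pullback:
\[
\begin{tikzcd}
{B[S](\varphi)} \ar{r}\ar{d} & {B[S'](\varphi)} \ar{d}\\
\Sym(S) \ar{r} & \Sym(S')
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
For $j=0$ we have $B[S]=B\sqcup S$, and the claim is immediate. Let $j>0$. By adding the $j$-dimensional generators of $B$ to both $S$ and $S'$, we may assume $B\in\Cat_{j-1}$.

Let $Z,Z'$ be the simplicial spaces of Lemma~\ref{lem:layers}. They map to the bar constructions of $\Sym(S)$ and $\Sym(S')$. By induction, $Z_p\to Z'_p$ is a pullback of $\Sym(S)^p\to\Sym(S')^p$. If the spine of a necklace $N$ has $r$ edges, then $\Map(N,Z)\to\Map(N,Z')$ is therefore a pullback of $\Sym(S)^r\to\Sym(S')^r$. The latter is the pullback of $\Sym(S)\to\Sym(S')$ along disjoint union. Colimits of spaces are stable under pullback, so we may pass to the colimit over $N$.
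\end{proof}

A cell of $B[S]$ with no occurrences thus comes from $B$. This applies to every invertible $j$-cell, so by induction our free categories are complete. They therefore agree with the corresponding pushouts of $(\infty,n)$-categories.

\begin{definition}
For a family $S$ of $j$-holes, the space of \emph{contexts} $X(S;\varphi)$ is the union of the components of $B[S](\varphi)$ in which every hole occurs exactly once.
\end{definition}

\noindent
By Lemma~\ref{lem:occurrences}, the fibre of $B[S](\varphi)\to\Sym(S)$ at any $R\to S$ is $X(R;\varphi)$. Also $X(\emptyset;\varphi)=B(\varphi)$. A \emph{filler} for a hole $g$ is a cell of $B$ of the same type. It determines a functor $B[S]\to B[S\setminus g]$, which we call \emph{filling}.

\paragraph{The Zigzag Formula.}
Let $B\in\Cat_j$ be free, let $S$ be a family of $(j+1)$-holes, and fix a $j$-type $\varphi$, which we omit from the notation. Put $M=B(\varphi)$. Let $A(S)$ be the space of $(j+1)$-cells of $B[S]$, with source and target in $M$, in which every hole occurs exactly once. The fibre of $A(S)\to M\times M$ at $(x,x')$ is $X(S;(x,x'))$.

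Let $\Ord(S)$ be the poset of partitions $\lambda=(S_1,\dots,S_l)$ of $S$ into an ordered list of nonempty blocks, where $\lambda\leq\lambda'$ if $\lambda'$ refines $\lambda$. The maximal elements are the total orders. The partition $\lambda$ indexes a face of dimension $|S|-l$ of the permutohedron, so this poset is contractible. Define $E_\lambda$ as the limit of the zigzag
\[
M\xleftarrow{\,s\,}X(\bar S_1)\xrightarrow{\,t\,}M\xleftarrow{\,s\,}\cdots\xrightarrow{\,t\,}M\xleftarrow{\,s\,}X(\bar S_l)\xrightarrow{\,t\,}M,
\]
where $s$ fills every hole $\bar g$ with $s_g$, and $t$ fills it with $t_g$.

These spaces form a diagram on $\Ord(S)$. Splitting a block into $(S',S'')$ replaces its context by two contexts. In the first, $\bar S''$ is filled with sources, and in the second, $\bar S'$ is filled with targets. There is a map $E_\lambda\to A(S)$, which applies the generators of each block simultaneously in the given context and composes the results.

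\begin{proposition}\label{prop:zigzag}
These maps induce an equivalence $\colim_{\lambda\in\Ord(S)}E_\lambda\simeq A(S)$ over $M\times M$.
\end{proposition}

\begin{proof}
Use $Y$ and $Z$ from Lemma~\ref{lem:layers}. A $p$-simplex of $(\Delta^1)^{S_i}$ determines a functor $B[\bar S_i]\to Y_p$. It sends $\bar g$ to $s_g$, to $t_g$, or to the copy $(\bar g,r)$, according as coordinate $g$ is constantly 0, is constantly 1, or jumps at edge $r$. This is compatible with faces of the cube. Writing
\[
\Box_\lambda=(\Delta^1)^{S_1}\vee\dots\vee(\Delta^1)^{S_l}\subseteq(\Delta^1)^S,
\]
we obtain compatible maps $E_\lambda\times\Box_\lambda\to Z$. For each necklace $N$ they give
\begin{equation}\label{eq:coend}
\int^{\lambda}E_\lambda\times\Map_{**}(N,\Box_\lambda)\longrightarrow\Map(N,Z)_S .
\end{equation}
Here $\Map_{**}$ denotes maps preserving endpoints, and the subscript $S$ selects the components in which each hole occurs once in total.

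An endpoint-preserving map $N\to(\Delta^1)^S$ is a function $k$ from $S$ to the edges of the spine of $N$. Grouping $S$ by beads gives a partition $\lambda(k)$, and the map lands in $\Box_\lambda$ exactly when $\lambda\leq\lambda(k)$. By the Yoneda lemma, the left side of \eqref{eq:coend} is $\coprod_k E_{\lambda(k)}$. The right side also splits according to $k$. By Lemma~\ref{lem:occurrences}, a bead carrying the holes $S'$ contributes the factor $X(\bar S')$, which is $M$ if $S'$ is empty. Hence \eqref{eq:coend} is an equivalence.

Now take the colimit over $N$. The right side becomes $A(S)$. On the left, $\colim_N\Map_{**}(N,\Box_\lambda)$ is the space of arrows between the endpoints in the category generated by $\Box_\lambda$. That category is a poset, so this space is contractible.
\end{proof}

For one hole, the formula reads $A(g)\simeq X(\bar g)$. For any ordered decomposition $S=S_1\sqcup\dots\sqcup S_l$, now allowing empty blocks, we also have a \emph{composition map}
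\[
A(S_1)\times_M\dots\times_M A(S_l)\longrightarrow A(S).
\]

\section{Matchings}

\begin{definition}
Let $S$ be a family of $j$-holes with chosen fillers, and let $y\in B(\varphi)$. The space of \emph{matchings} $F(S;y)$ is the fibre at $y$ of the filling map $X(S;\varphi)\to B(\varphi)$. Filling all holes but one defines the \emph{separation map}
\[
\kappa:F(S;y)\longrightarrow\prod_{g\in S}F(g;y).
\]
\end{definition}

\noindent
A matching exhibits all the fillers simultaneously as parts of $y$. A fibre of $\kappa$ is the space of ways to make given individual matchings simultaneous.

\paragraph{Raising the Dimension.}
In the setting of Proposition~\ref{prop:zigzag}, write $T(S;y)$ and $E_\lambda(y)$ for the fibres of the target maps $A(S)\to M$ and $E_\lambda\to M$. Then $T(g;y)\simeq F(\bar g;y)$, where $\bar g$ has filler $t_g$.

Suppose the $(j+1)$-holes $S$ have fillers in $B\in\Cat_j$, and let $w:x\to y$ be a $(j+1)$-cell of $B$. Then $F(S;w)$ is the fibre at $w$ of the filling map $T(S;y)\to T(\emptyset;y)$. Since $T(\emptyset;y)$ is contractible, we have an equivalence, compatible with filling,
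\begin{equation}\label{eq:FT}
F(S;w)\simeq T(S;y).
\end{equation}

\begin{lemma}\label{lem:raise}
Let $B\in\Cat_j$ be free, and let $m\geq-1$. Suppose every separation map for $j$-holes is $m$-connected, with fibres of finite type. Let $S$ be a family of $(j+1)$-holes, and for each $g\in S$ choose fillers for $S\setminus g$. Then the resulting map
\[
T(S;y)\longrightarrow\prod_{g\in S}T(g;y)
\]
is $(m+1)$-connected, with fibres of finite type. By \eqref{eq:FT}, the same holds for every separation map for $(j+1)$-holes.
\end{lemma}

\begin{proof}
Fix a point of the product, and let $\Phi_\lambda$ be the fibre of $E_\lambda(y)$ over it. The fibre we must study is $\colim\Phi_\lambda$.

Consider a zigzag $(z_1,\dots,z_l)\in E_\lambda(y)$ and a hole $g\in S_i$. Factor its $i$th cell so that $g$ is applied last. The fillers of all other holes are paths, because $B\in\Cat_j$. After filling, the cell therefore consists of a path, then one application of $g$, then a path $\gamma_g$ determined by $z_{i+1},\dots,z_l$. The first path does not affect the point of $T(g;y)$, since the source is free to vary. That point is thus the $g$-component of $\kappa(z_i)$, formed using the target fillers and transported along $\gamma_g$.

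With $\lambda'=(S_2,\dots,S_l)$, our map consequently factors as
\[
E_\lambda(y)\longrightarrow\Big(\prod_{g\in S_1}T(g;y)\Big)\times E_{\lambda'}(y)\longrightarrow\prod_{g\in S}T(g;y).
\]
The fibres of the first map are fibres of $\kappa$ for $\bar S_1$, and the second is induced by the corresponding map for $\lambda'$. By induction on $l$, the space $\Phi_\lambda$ is $(m-1)$-connected and of finite type. If $\lambda$ is a total order then $\Phi_\lambda$ is contractible, since $\kappa$ is the identity for one hole.

The finite colimit $\colim\Phi_\lambda$ therefore has finite type. It is built from the vertices of the permutohedron by attaching a copy of $D^d\times\Phi_\lambda$ along $S^{d-1}\times\Phi_\lambda$ for each face of dimension $d\geq1$. Replacing $\Phi_\lambda$ by a point in one such attachment is a pushout of the map from the join $S^{d-1}*\Phi_\lambda$ to a point. This map is $(d+m)$-connected. Hence the map from $\colim\Phi_\lambda$ to the permutohedron is $(m+1)$-connected, and $\colim\Phi_\lambda$ is $m$-connected.
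\end{proof}

\paragraph{Gluing.}
The long exact homotopy sequence shows that polycyclic spaces are closed under pullbacks and covering spaces. It also shows that a total space is polycyclic if its base and fibres are. A polycyclic space with finitely many components has finite type, by its Postnikov tower. Conversely, by Serre's theorem, a connected space is polycyclic if its fundamental group is virtually polycyclic and its universal cover has finite type.

Finite colimits of polycyclic spaces need not be polycyclic, as $S^1\vee S^2$ shows. We use the following criterion.

\begin{lemma}\label{lem:glue}
Let $E$ be a diagram of spaces on a finite contractible poset, and let $n\geq1$. Suppose that for each maximal element $\nu$ the space $E_\nu$ is polycyclic, and that $E_\lambda\to E_\nu$ is $n$-connected with fibres of finite type whenever $\lambda\leq\nu$. Then $A=\colim E$ is polycyclic, and every map $E_\lambda\to A$ is $n$-connected.
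\end{lemma}

\begin{proof}
Let $\Psi_\lambda$ be the fibre of $E_\lambda$ over a point of $A$, so that $\colim\Psi$ is contractible. The maps $\Psi_\lambda\to\Psi_\nu$ are $n$-connected. By two-out-of-three, all maps of $\Psi$ become equivalences after $(n-1)$-truncation. As the poset is contractible, each truncated $\Psi_\lambda$ is equivalent to the truncation of $\colim\Psi$, which is a point. This proves the connectivity claim.

We may now assume that $A$, and hence each $E_\lambda$, is connected. The group $\pi_1A$ is a quotient of $\pi_1E_\nu$, so it is virtually polycyclic. Pull the diagram back to the universal cover $\tilde A$. Each $\tilde E_\nu$ is connected and polycyclic, so it has finite type. Each $\tilde E_\lambda$ maps to one of these with fibres of finite type, so it too has finite type. Thus $\tilde A=\colim\tilde E$ has finite type.
\end{proof}

\section{Finiteness}\label{sec:finite}

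We carry the following property from one generator dimension to the next.

\begin{definition}
A free category $B\in\Cat_b$ is \emph{tame} if the following hold for all families of $b$-holes:
\begin{enumerate}
\item[(T1)] every space of contexts is polycyclic;
\item[(T2)] every separation map has fibres of finite type.
\end{enumerate}
\end{definition}

\paragraph{Wide Gaps.}
Across a wide gap, the order in which generators are applied has no effect in low degrees.

\begin{proposition}\label{prop:wide}
Let $B\in\Cat_b$ be tame, and let $c=b+q$ with $q\geq3$. Regard $B$ as an object of $\Cat_{c-1}$. For families of $c$-holes, every $A(S)$ is polycyclic, and every composition map is $(q-2)$-connected.
\end{proposition}

\begin{proof}
The cell spaces of $B$ in dimensions above $b$ are iterated path spaces of those in dimension $b$, so they are polycyclic. A space of contexts for a single hole $h$ of dimension above $b$ is a fibre of a map from $X(\bar h)$ to the square of a cell space. By induction, these spaces are also polycyclic. Hence $E_\nu$ is polycyclic for every total order $\nu$ on $S$.

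By (T2) and $q-1$ applications of Lemma~\ref{lem:raise}, starting from $m=-1$, the maps of that lemma for $(c-1)$-holes are $(q-2)$-connected with fibres of finite type.

Write $M=B(x,x')$, where $x,x'$ are $(c-2)$-cells, and let $y\in M$. Choosing the contexts of a zigzag from last to first presents $E_\lambda(y)$ as a tower with fibres of the form $F(\bar S_i;y_i)$, for points $y_i\in M$. By \eqref{eq:FT}, remembering just the contexts gives an equivalence
\[
E_\lambda(y)\simeq\prod_i T(\bar S_i;x').
\]
If a total order $\nu$ refines $\lambda$, then $E_\lambda(y)\to E_\nu(y)$ becomes the product of the maps
\[
T(\bar S_i;x')\longrightarrow\prod_{g\in S_i}T(\bar g;x').
\]
In the $g$-component, holes before $g$ are filled with targets and holes after $g$ with sources. These are maps of the kind just estimated. So $E_\lambda\to E_\nu$ is $(q-2)$-connected with fibres of finite type. By Proposition~\ref{prop:zigzag} and Lemma~\ref{lem:glue}, $A(S)$ is polycyclic and $E_\nu\to A(S)$ is $(q-2)$-connected.

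Finally, given a decomposition $S_1,\dots,S_l$, choose a total order $\nu$ refining it. In
\[
E_\nu\longrightarrow A(S_1)\times_M\dots\times_M A(S_l)\longrightarrow A(S),
\]
the first map and the composite are $(q-2)$-connected. By cancellation, so is the second map.
\end{proof}

\paragraph{Recovering Tameness.}
We next pass from composition maps to matchings in the category with the new generators adjoined. A matching uses a definite set of occurrences of these generators, namely those lying in its fillers.

\begin{proposition}\label{prop:match}
Let $B\in\Cat_{c-1}$ be free, and let $n\geq1$. Suppose that, for families of $c$-holes, every $A(S)$ is polycyclic and every composition map is $n$-connected onto its image. Let $C=B[G]$ for a family $G$ of $c$-holes.
\begin{enumerate}
\item $C$ satisfies (T1).
\item If $n\geq2$, then $C$ is tame.
\item If the composition maps are $n$-connected, then every map
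\[
F(S'\sqcup S'';y)\longrightarrow F(S';y)\times F(S'';y)
\]
of matchings of $c$-holes in $C$ is $(n-1)$-connected onto its image. The image consists of the pairs using disjoint sets of occurrences.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout the proof, $A$ refers to $B$ and $F$ refers to $C$. A space of $S$-contexts in $C$ maps to $\Sym(G)$, which is polycyclic. By Lemma~\ref{lem:occurrences}, its fibre at $R$ is a fibre of $A(S\sqcup R)\to M\times M$, where $M=A(\emptyset)$. This proves (1).

Let $R$ be the set of occurrences in $y$, and $R_g$ the set of occurrences in the filler of $g\in S$. By Lemma~\ref{lem:occurrences}, we may regard $y$ as a point of $A(R)$, and each filler as a cell of $B[R_g]$. A matching determines an injection $\iota:\coprod_gR_g\to R$ over $G$. There are finitely many such injections, and they split $F(S;y)$ into unions of components $F_\iota(S)$. Fix $\iota$, identify each $R_g$ with its image, and let $R_0$ be the complement of these images. The same lemma identifies $F_\iota(S)$ with the fibre at $y$ of the filling map $A(S\sqcup R_0)\to A(R)$.

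Put $R_r=\{r\}$ for $r\in R_0$, and choose a total order $\nu=(e_1,\dots,e_l)$ on $S\sqcup R_0$. Filling is a functor, so we have a commutative square:
\[
\begin{tikzcd}
A(e_1)\times_M\dots\times_M A(e_l)\ar{r}\ar{d} & A(S\sqcup R_0)\ar{d}\\
A(R_{e_1})\times_M\dots\times_M A(R_{e_l})\ar{r} & A(R)
\end{tikzcd}
\]
Let $F_{\iota,\nu}(S)$ be the part of $F_\iota(S)$ lying over the image of the top map. By Proposition~\ref{prop:zigzag}, these finitely many parts cover $F(S;y)$.

If $y$ is not in the image of the bottom map, then $F_{\iota,\nu}(S)$ is empty. Otherwise, choose a lift $(y_e)$ of $y$. The left map acts on each factor separately, and is the identity on those indexed by $R_0$. Its fibre is therefore a product $\prod_{g\in S}\Phi_g$, where $\Phi_g$ is the fibre of $A(g)\to A(R_g)$ at $y_g$. Both horizontal maps are $n$-connected onto their images, so
\[
\prod_{g\in S}\Phi_g\longrightarrow F_{\iota,\nu}(S)
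\]
is $(n-1)$-connected.

For $S'\subseteq S$, filling only the holes outside $S'$ inserts an intermediate row in the square. This row is again a composition map. It defines a union of components $F_{\iota,\nu}(S')\subseteq F(S';y)$, with an $(n-1)$-connected map from $\prod_{g\in S'}\Phi_g$. These maps intertwine projection with filling. By cancellation, for any partition $S=\coprod_iS^i$, the map
\begin{equation}\label{eq:parts}
F_{\iota,\nu}(S)\longrightarrow\prod_iF_{\iota,\nu}(S^i)
\end{equation}
is $(n-1)$-connected.

For (2), take the partition into singletons. Each fibre of $\kappa$ meets each $F_{\iota,\nu}(S)$ in at most one component, so it has finitely many components. It is polycyclic by (1), and hence has finite type. For (3), the composition maps are surjective on components, so $F_{\iota,\nu}=F_\iota$. Apply \eqref{eq:parts} to $S'\sqcup S''$, and take the disjoint union over $\iota$.
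\end{proof}

\paragraph{Gaps of One.}
In adjacent dimensions, generators cannot be freely reordered, since one may consume what another creates. After a wide gap, this is the only obstruction in low degrees.

\begin{proposition}\label{prop:unit}
Let $C\in\Cat_c$ be as in Proposition~\ref{prop:match}(3), with $n\geq2$. For families of $(c+1)$-holes in $C$, every $A(S)$ is polycyclic, and every composition map is $(n-1)$-connected onto its image.
\end{proposition}

\begin{proof}
Consider a zigzag $(z_1,\dots,z_l)\in E_\lambda$. The occurrences of $G$ in $t(z_i)$ are those in $z_i$ together with those in the cells $t_g$ for $g\in S_i$, and similarly for $s(z_i)$. The paths $t(z_i)\simeq s(z_{i+1})$ give bijections of occurrences. An occurrence in $t_g$ can thus be followed forwards, until it either reaches the final target or lands in some $s_h$. In the second case we say that $h$ \emph{depends on} $g$.

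This dependency relation $\rho$ is locally constant, and is preserved by refinement. It therefore splits the diagram and its colimit as $E=\coprod_\rho E^\rho$ and $A(S)=\coprod_\rho A(S)^\rho$. Only acyclic relations occur. The space $E_\lambda^\rho$ is empty unless $\lambda$ lies in the subposet $Q_\rho$ of partitions that put $g$ in a strictly earlier block than $h$ whenever $h$ depends on $g$. Ordered partitions index the cells of the arrangement of hyperplanes $\tau_g=\tau_h$ in $\R^S$. Those in $Q_\rho$ make up a nonempty open convex cone, so $Q_\rho$ is contractible.

Suppose $\lambda\in Q_\rho$, and obtain $\lambda'$ by splitting one block into $(S',S'')$. Then $E_\lambda\to E_{\lambda'}$ is a pullback of
\[
X(\bar S'\sqcup\bar S'')\longrightarrow X(\bar S')\times_MX(\bar S'').
\]
Over each point of the middle copy of $M$, this is the map of Proposition~\ref{prop:match}(3), with target fillers on $\bar S'$ and source fillers on $\bar S''$. The disjointness condition says that no hole of $S''$ depends on a hole of $S'$. This holds throughout $E_{\lambda'}^\rho$, because $\lambda\in Q_\rho$.

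Hence all maps of the diagram $E^\rho$ on $Q_\rho$ are $(n-1)$-connected. Its spaces are polycyclic by (T1), so the fibres of these maps are connected and polycyclic, and thus have finite type. By Lemma~\ref{lem:glue}, $A(S)^\rho$ is polycyclic, and $E_\nu^\rho\to A(S)^\rho$ is $(n-1)$-connected for every total order $\nu\in Q_\rho$.

Now let $U$ be the preimage of $A(S)^\rho$ under a composition map. If some hole depends on a hole in a later block, then $U$ is empty. Otherwise, choose a total order $\nu\in Q_\rho$ refining the blocks. At a point of $U$, the dependency relation of each factor is the restriction of $\rho$. The previous paragraph, applied to each block, shows that $E_\nu^\rho\to U$ is $(n-1)$-connected. By cancellation, so is $U\to A(S)^\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}, (1) implies (2)]
Write $D=\{d_1<\dots<d_L\}$, put $d_0=0$ and $q_i=d_i-d_{i-1}$, and let $C_i\in\Cat_{d_i}$ be generated by $K$ and the directed generators of dimension at most $d_i$. We show that $C_i$ satisfies (T1), and is tame if $i<L$.

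For $C_0=K$, the spaces of contexts with no holes, one hole and several holes are $K$, a point and the empty space. So $C_0$ is tame, by Serre's theorem. For $i>0$, sparseness excludes $q_i=2$, leaving three cases.
\begin{enumerate}
\item Suppose $q_i\geq3$. Proposition~\ref{prop:wide} gives the hypothesis of Proposition~\ref{prop:match} with $n=q_i-2$. If $i<L$, sparseness gives $q_i\geq4$, so $n\geq2$.
\item Suppose $i=1$ and $q_1=1$. Then $E_\lambda$ is empty unless $\lambda$ is a total order. So $A(S)=\coprod_\nu E_\nu$ is polycyclic, and the composition maps are inclusions of components. The hypothesis holds for every $n$.
\item Suppose $i>1$ and $q_i=1$. Sparseness gives $q_{i-1}\geq4$, so the previous step was case (1). Proposition~\ref{prop:unit} gives the hypothesis with $n=q_{i-1}-3$. If $i<L$, sparseness gives $q_{i-1}\geq5$, so $n\geq2$.
\end{enumerate}
In each case Proposition~\ref{prop:match} completes the induction. By Lemma~\ref{lem:layers}, every cell space of $C_L$ is an iterated path space of a $d_i$-dimensional cell space of some $C_i$. It is therefore polycyclic.
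\end{proof}

\section{Computing homotopies}

Finite generation alone does not give an algorithm. We now show that each step of the preceding proof can be carried out effectively.

\paragraph{Terms.}
We represent an object of $\Cat_j$ by a simplicial presheaf on $\Delta^j$. The Reedy fibrant $j$-fold Segal spaces are characterised by extension along an explicit list of inclusions of finite presheaves. Repeatedly adjoining a formal solution to every extension problem gives a functorial fibrant replacement, whose elements are finite terms. The input to our algorithm is a finite simplicial set $K$, promised to be simply connected, and a pair of parallel terms for each directed generator.

A Kan complex is \emph{computable} if its simplices form a decidable set with computable faces and degeneracies. The spaces and maps of Sections~\ref{sec:zigzag}--\ref{sec:finite} are formed using this replacement, mapping spaces out of finite presheaves, finite homotopy limits, explicit homotopy colimits, and components selected by occurrences. They are therefore represented by computable Kan complexes and zigzags of computable maps, in which the backward maps are equivalences.

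A simplex, or a homotopy on a finite complex, can be found by search whenever it is known to exist. In particular, a computable equivalence has a computable homotopy inverse, constructed one simplex at a time. We may thus treat all our maps as computable. Everything below is uniform in the signature, the holes and the base points.

\begin{definition}
A computable Kan complex is \emph{solved} if it is polycyclic and comes with algorithms that
\begin{enumerate}
\item decide whether two vertices lie in the same component;
\item give a finite presentation of each $\pi_i$ at each vertex, with spheres representing the generators.
\end{enumerate}
It is \emph{approximated} if it comes with an algorithm giving, for each $n$, an $n$-connected map to it from a finite simplicial set.
\end{definition}

We use two results on virtually polycyclic groups, given by finite presentations. One can compute presentations of finitely generated subgroups, generators of their intersections, and a subnormal series with cyclic or finite factors~\cite{BCRS}. Also, a product of two subgroups is closed in the profinite topology~\cite{LW}.

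\begin{lemma}\label{lem:effective}
The following hold effectively.
\begin{enumerate}
\item A pullback of solved spaces is solved.
\item A finite colimit of approximated spaces is approximated. So is a total space whose base and fibres are uniformly approximated.
\item A connected polycyclic space is solved if and only if it is approximated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Mayer--Vietoris sequence expresses each homotopy group of $U\times_WV$ as an extension of a fibre product of groups by a cokernel. We find the homomorphisms by search, compute these two groups using~\cite{BCRS}, and find the extension data by search. Now take two vertices whose images in $U$, and in $V$, are connected by paths. Choosing such paths gives an element of $\pi_1W$. The vertices are connected exactly when this element lies in the product of the images of $\pi_1U$ and $\pi_1V$. By~\cite{LW}, we decide this by enumerating that product and the finite quotients of $\pi_1W$ in parallel.

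(2) For a pushout, choose $n$-connected approximations of dimension at most $n$ to the three spaces. Lift the two maps up to homotopy by search, and take the double mapping cylinder. For a total space, pull back to a finite approximation of the base. The result is built by finitely many pushouts along maps $S^{d-1}\times\Phi\to D^d\times\Phi$, with $\Phi$ a fibre.

(3) Let $U$ be solved. Using a subnormal series and (2), we approximate $K(\pi_1U,1)$ starting from circles and classifying spaces of finite groups. Iterated bar constructions approximate $K(\pi_iU,i)$ for $i\geq2$. The Postnikov sections of $U$ are computable, as coskeleta, and they are approximated by (2). An $n$-dimensional approximation to the $n$th section lifts to $U$ by search.

Conversely, let $U$ be approximated. A 2-connected approximation presents $\pi=\pi_1U$. Suppose we know the homotopy groups below degree $i$. By the previous paragraph, the $(i-1)$st Postnikov section $P$ is approximated. The relative Hurewicz theorem for universal covers gives
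\[
\pi_iU\cong H_{i+1}(\tilde P,\tilde U).
\]
Approximating $U\to P$ to a high enough degree gives a finite free chain complex over $\Z[\pi]$ computing this group, and exact below degree $i+1$. Search for a chain contraction in those lower degrees. It splits off the cycles in degree $i+1$, and so gives a finite presentation of $\pi_iU$ as a $\Z[\pi]$-module.

This module is known to be finitely generated over $\Z$. By enumerating consequences of its presentation, we find elements $m_1,\dots,m_r$, including the module generators, and integer matrices expressing the action on them of the generators of $\pi$ and their inverses. Then $\pi_iU=\Z^r/N$, where $N$ is the smallest subgroup that is stable under these matrices and imposes three finite sets of equations:
\begin{itemize}
\item the module relations;
\item the equations defining the $m_k$;
\item the relations of $\pi$, including the inverse laws, applied to each $m_k$.
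\end{itemize}
We compute $N$ as an ascending chain of subgroups of $\Z^r$, stopping when it is stable. Representing spheres are found by search.
\end{proof}

\paragraph{The Algorithm.}
We follow the induction of Section~\ref{sec:finite}, replacing ``polycyclic'' by ``solved'' and ``of finite type'' by ``approximated''.

\begin{construction}\label{con:algorithm}
We solve the spaces of contexts of $C_i$ in dimension $d_i$. For $i<L$ we also approximate the fibres of its separation maps. For $i=0$, Lemma~\ref{lem:effective}(3) solves $K$, and the fibres are empty or contractible according to the number of holes. For $i>0$ we proceed as follows.
\begin{enumerate}
\item \emph{Prepare the zigzags.} The spaces $E_\nu$ for total orders are iterated pullbacks of solved spaces, so they are solved. If $q_i\geq3$, the proof of Lemma~\ref{lem:raise} builds the fibres of $E_\lambda\to E_\nu$ from earlier separation fibres, using only total spaces and finite colimits. These fibres are therefore approximated. If $q_i=1$ and $i>1$, the dependency relation of a zigzag is computable, so each $E_\lambda^\rho$ is solved. The fibres of its maps over $Q_\rho$ are connected and solved, hence approximated.

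\item \emph{Solve $A(S)$.} If $i=q_i=1$, this is a finite union of the spaces $E_\nu$. Otherwise Lemma~\ref{lem:glue} applies, separately for each $\rho$ if $q_i=1$. The map from $E_\nu$ to the colimit is bijective on components. To compare two vertices, lift them to $E_\nu$ by search and compare them there. Each component of the colimit is a finite colimit of approximated spaces, and is polycyclic. Lemma~\ref{lem:effective} solves it.

\item \emph{Solve the contexts of $C_i$.} The contexts with occurrence set isomorphic to $R$ form the homotopy quotient of a fibre of $A(S\sqcup R)\to M\times M$ by the finite group $\operatorname{Aut}(R)$. That fibre is solved. To compare two contexts, compare their finitely many lifts. Each component of the quotient maps to $B\!\operatorname{Aut}(R)$, with fibre a known finite union of solved components. It is therefore approximated, and so solved.

\item \emph{If $i<L$, approximate the separation fibres.} They are solved by Lemma~\ref{lem:effective}(1), so it suffices to list their components. By \eqref{eq:parts}, the fibre at $(z_g)$ meets $F_{\iota,\nu}(S)$ exactly when every $z_g$ lies in $F_{\iota,\nu}(g)$, and then it does so in one component. Membership in these subspaces is decidable, because the image of a composition map is decidable. Indeed, for a wide gap the image is everything. For a gap of one, search for a representing zigzag, and inspect its dependency relation, or its total order if $i=1$. Now find a point of the fibre for each pair $(\iota,\nu)$ that passes the test, and discard repetitions.
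\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Construction~\ref{con:algorithm}, with no holes, solves the $d_i$-dimensional cell spaces of each $C_i$. Every other cell space is an iterated path space of one of these, so Lemma~\ref{lem:effective}(1) solves it.
\end{proof}

\section{Sharpness}\label{sec:sharp}

It remains to construct a cell space that is not polycyclic for each pattern in Definition~\ref{def:sparse}. In all our examples $K$ is a point.

\paragraph{Shifting Dimensions.}
By Dunn additivity~\cite[Theorem 5.1.2.2]{HA}, the objects of $\Cat_{d+j}$ whose spaces of cells are contractible below dimension $d$ are the $E_d$-monoids in $\Cat_j$. Suppose $C\in\Cat_j$ is free on a point and generators in dimensions $D$. Comparing universal properties, the free $E_d$-monoid on $C$ is free on a point and generators in dimensions $\{d\}\cup(d+D)$. Since $\Cat_j$ is cartesian closed~\cite{Rezk,Haugseng}, this monoid is
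\[
\coprod_{m\geq0}\Conf_m(\R^d)\times_{\Sigma_m}C^m,
\]
where $\Conf_m$ denotes ordered configurations. It contains $C$ as the summand $m=1$. It therefore suffices to treat the patterns with $d=0$.

For the pattern $\{0,2\}$, take three generators of dimension 2. Their product lies in a component $\Conf_3(\R^2)$. Its fundamental group is the pure braid group, which contains a nonabelian free group.

\paragraph{Linking.}
The other two patterns fail because matchings can link each other infinitely many ways.

\begin{lemma}\label{lem:link}
There are free categories $B\in\Cat_b$, one with generators in dimension $b=3$ and one with generators in dimensions $4$ and $b=5$, in which a separation map for two $b$-holes has a fibre with infinitely many components.
\end{lemma}

\begin{proof}
Let $k=3$ in the first case and $k=4$ in the second, so that $b+2=2k-1$. Define a category $P$ with a $b$-cell $u$ of trivial type as follows. In both cases $P$ has two $k$-generators $a,a'$. In the first case, $u=aa'$. In the second, $P$ also has 5-generators $p:1\to aa'$ and $p^*:aa'\to1$, and $u$ is their composite.

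There is a functor from $P$ to the space $S^k$ which sends $a,a'$ to classes of degrees $1,-1$ and makes $u$ null-homotopic. In the second case, we send $p$ to any null-homotopy and $p^*$ to its inverse.

Let $B=P_1\vee P_2$ be the wedge of two copies of $P$, and let $M$ be its space of $b$-cells of trivial type. Take holes $g,h$ of trivial type, with fillers $u_1,u_2$. The fibres of the separation maps are those of
\[
X(\{g,h\})\longrightarrow X(g)\times_MX(h).
\]
Let $X_g\subseteq X(g)$ consist of the contexts with the same occurrences of $b$-generators as $u_2$, and define $X_h$ symmetrically. The preimage $X_{gh}$ of $V=X_g\times_MX_h$ consists of the contexts with no such occurrences.

These three spaces are unions of components of cell spaces of $P_2[g]$, $P_1[h]$ and $*[g,h]$, respectively. In the first case this is Lemma~\ref{lem:occurrences}. In the second we also use Proposition~\ref{prop:zigzag}: the zigzags start from the empty 4-cell, and none of their steps creates the excluded 4-generators.

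The chosen null-homotopies of $u_1,u_2$ give a map of squares:
\[
\begin{tikzcd}
{*[g,h]}\ar{r}\ar{d} & {P_2[g]}\ar{d}\\
{P_1[h]}\ar{r} & B
\end{tikzcd}
\qquad\longrightarrow\qquad
\begin{tikzcd}
{*}\ar{r}\ar{d} & S^k\ar{d}\\
S^k\ar{r} & S^k\vee S^k
\end{tikzcd}
\]
Writing $W=S^k\times_{S^k\vee S^k}S^k$, we obtain a map $V\to\Omega^bW$ which is null on $X_{gh}$. It suffices to show that $\pi_1V\to\pi_{b+1}W$ has infinite image, at the base point given by the product of $g$ and $h$. For then the image of $\pi_1X_{gh}$ has infinite index in $\pi_1V$, and its cosets give distinct components of the fibre.

In the configuration of four points $a_1,a_1',a_2,a_2'$ in $\R^k$, move $a_1$ over a small $(k-1)$-sphere around $a_2$. In the first case this is an element of $\pi_2M$. In the second it is a 2-sphere of invertible 5-cells; composing with $p_1,p_2$ before it and $p_1^*,p_2^*$ after it again gives an element of $\pi_2M$.

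The image of this element in $\pi_{2k-1}(S^k\vee S^k)$ is, up to sign, the Whitehead product of the two inclusions. This is the usual description of that product by little discs~\cite{CLM}. It has infinite order modulo the two summands $\pi_{2k-1}S^k$. By the Mayer--Vietoris sequence, the quotient by these summands injects into $\pi_{b+1}W$. So the composite $\pi_2M\to\pi_1V\to\pi_{b+1}W$ has infinite image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}, (2) implies (1)]
We must treat $\{0,3,e\}$ and $\{0,4,5,e\}$. Take $B$ from Lemma~\ref{lem:link}, and let $\Phi$ be the fibre found there. For $j>b$, let $g_j,h_j$ be holes with the types of the identity $j$-cells on $u_1,u_2$, filled by those identities.

For two holes the permutohedron is an interval. The proof of Lemma~\ref{lem:raise} then identifies each separation fibre with the unreduced suspension of the corresponding fibre one dimension lower. Hence the separation map for $g_e,h_e$ has a fibre $\Sigma^{e-b}\Phi$. This space is connected and has infinitely generated homology, so it is not polycyclic.

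The spaces of contexts for subsets of $\{g_e,h_e\}$ are unions of components of cell spaces of $B[g_e,h_e]$. If all those cell spaces were polycyclic, this fibre would be polycyclic too. So $B[g_e,h_e]$ is the required example.
\end{proof}

\section{Examples}

\begin{example}
The two signatures used in~\cite{HRV} fall on opposite sides of the classification. The syllepsis has generators in dimension 3, and its signature is sparse. The Eckmann--Hilton move has generators in dimension 2, and its signature is not. Its cell spaces involve braid groups, which have solvable word problem, so sparseness is not necessary for decidability.
\end{example}

\begin{example}
A free $E_k$-monoidal $\infty$-category on finitely many objects and morphisms has generators in dimensions $\{k,k+1\}$. This set is sparse exactly when $k\geq4$. In that range, Theorem~\ref{thm:decide} decides whether a diagram of coherence cells of any dimension commutes. For $k=3$, Section~\ref{sec:sharp} gives a cell space that is not polycyclic, using four objects and two morphisms.
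\end{example}

\begin{example}
Take two 4-generators $a,a'$, and one 8-generator $g$ with the type of the identity 8-cell on $aa'$. The component of $aa'$ is $\Conf_2(\R^4)\simeq S^3$, and the only context for $aa'$ within itself is the bare hole. Each application of the one-hole formula takes a fibre over a source and a target. Four applications show that the 8-cells parallel to $g$, with exactly one occurrence of $g$, form the space
\[
\Omega\Map(S^3,S^3)\simeq\Omega S^3\times\Omega^4S^3,
\]
where loops are based at the constant map. Since $\pi_4S^3=\Z/2$, there are exactly two such cells up to equivalence. At each of them, $\pi_1=\Z/2$ and $\pi_2=\Z\oplus\Z/12$. Thus the word problem involves homotopy groups of spheres even when no generator is invertible.
\end{example}

\end{document}
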